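\documentclass[11pt,reqno]{article}
\usepackage[english]{babel}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\Tin}{T_{\mathrm{in}}}
\newcommand{\Tout}{T_{\mathrm{out}}}

\title{An elementary proof of effective chaos\\ for the Kirchhoff equation on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
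Baldi, Giuliani, Guardia and Haus proved that the Kirchhoff equation on a torus has solutions of size $\e$ whose Sobolev norm oscillates, up to times of order $\e^{-3}\log(\e^{-1})$, with arbitrarily prescribed waiting times. We give a short, self-contained proof of their theorem. An exact identity for corrected mode energies takes the place of two steps of quasilinear normal form. A one-parameter shooting argument takes the place of the hyperbolic periodic orbit, the transversality of its invariant manifolds, and the Smale horseshoe. The solutions are sums of four standing waves, with wave numbers $1,3,4,7$.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

This paper is about small real-valued solutions of the Kirchhoff equation
\begin{equation}\label{K}
\pa_{tt}u-\Big(1+\int_{\T^d}|\nabla u|^2\,dx\Big)\Delta u=0,
\qquad x\in\T^d=(\R/2\pi\Z)^d,\quad d\geq1.
\end{equation}

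The equation goes back to Kirchhoff \cite{Kirchhoff}, and describes a string whose tension grows with its total stretch. Analytic data give global solutions (Bernstein \cite{Bernstein}), and data in $H^{\frac32}\times H^{\frac12}$ give local ones (see Arosio and Panizzi \cite{AP}). For data of size $\e$, Baldi and Haus developed a quasilinear normal form. Its first step gives a lifespan of order at least $\e^{-4}$ \cite{BH1}. Its second step shows that three frequencies, one of which is the sum of the other two, can exchange energy \cite{BH2}. Under a nonresonance condition on the data, the lifespan is at least of order $\e^{-6}$ \cite{BH3}.

Chaotic exchanges of energy were constructed by Giuliani, Guardia, Martin and Pasquali \cite{GGMP} for cubic wave and beam equations. Baldi, Giuliani, Guardia and Haus \cite{BGGH} then showed that two resonant triplets produce such exchanges for \eqref{K} over a long finite time, a phenomenon they called \emph{effective chaos}. Our purpose is to prove their theorem by elementary means. As far as we know, the proof in \cite{BGGH} is the only earlier one.

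\subsection{Main result}

All our solutions have zero mean in $x$. As in \cite{BGGH}, Sobolev norms are homogeneous: $\|f\|_{H^s}=\|(-\Delta)^{s/2}f\|_{L^2}$, where $L^2$ refers to the measure $dx$ in \eqref{K}. For a solution $u$, set
\[
\mN(t):=\Big(\|u(t)\|_{H^{3/2}}^2+\|\pa_tu(t)\|_{H^{1/2}}^2\Big)^{\frac12}.
\]

\begin{theorem}[Theorem 1.1 of \cite{BGGH}]\label{thm:main}
There are universal constants $M$, $\tau$, $\e_*$, $C$, $r_0$, $b$, $K$, $K_0>0$ for which the following is true in every dimension $d\geq1$. To any sequence of integers $m_j\geq M$, $j\geq0$, one can associate times
\begin{equation}\label{times}
0=s_0<\bar s_0<s_1<\bar s_1<\ldots,\qquad
s_{j+1}=s_j+\tau(m_j+\theta_j),\quad 0\leq\theta_j<1,
\end{equation}
and then, for each $\e\in(0,\e_*]$, a global solution $u$ of \eqref{K} with finite Fourier support, such that, with the notation
\begin{gather*}
A_\e=\e+\e^2r_0,\qquad B_\e=\e^2r_0,\qquad \delta_\e=\tfrac1{10}B_\e,\qquad T_\e=K\e^{-3}\log(\e^{-1}),\\
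t_j=\frac{s_j}{b\e^3},\qquad \bar t_j=\frac{\bar s_j}{b\e^3},\qquad
I_j=[t_j,\bar t_j],\qquad E_j=[\bar t_j,t_{j+1}],
\end{gather*}
one has:
\begin{itemize}
\item[$(i)$] $\mN(t)\leq C\e$ for all $t\in\R$;
\item[$(ii)$] if $I_j\subset[0,T_\e]$, then
\[
-\delta_\e\leq\mN-A_\e\leq B_\e+\delta_\e\ \text{ on }I_j,\qquad
\max_{I_j}\mN-A_\e\geq B_\e-\delta_\e;
\]
\item[$(iii)$] if $E_j\subset[0,T_\e]$, then
\[
-B_\e-\delta_\e\leq\mN-A_\e\leq\delta_\e\ \text{ on }E_j,\qquad
\min_{E_j}\mN-A_\e\leq-B_\e+\delta_\e;
\]
\item[$(iv)$] if $\sum_{j=0}^Nm_j\leq K_0\log(\e^{-1})$, then $I_j,E_j\subset[0,T_\e]$ for $j=0,\ldots,N$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof gives $M=1$, and it works with any positive number in place of $1/10$. It uses the domain only through four eigenfunctions of $-\Delta$, with eigenvalues $1,9,16,49$. Hence it also applies to the string $(0,\pi)$ with fixed ends.
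\end{remark}

\subsection{Main ideas of the proof}

There are four steps.
\begin{enumerate}
\item Correct the energy of each mode so that its time derivative is a single explicit term of degree six, and integrate over one period of the linear motion (Section \ref{sec:eff}).
\item Give little energy to the lowest mode. The effective system becomes a pendulum weakly coupled to a rotor (Section \ref{sec:trunc}).
\item Prescribe by shooting how long the pendulum waits near its upright position at each turn (Section \ref{sec:chaos}). Depending on the phase of the rotor, a swing either carries the pendulum quickly over the top or lets it fall back. All long waiting times occur between these two cases.
\item Observe that the true solution, sampled once per period, is a perturbed Euler scheme for the effective system (Section \ref{sec:approx}).
\end{enumerate}

From \cite{BGGH} we take the use of two triplets with two common frequencies, the scaling in $\e$, the idea of following the separatrix of a pendulum, and the final comparison by a Gronwall estimate. The effective equations agree with those of \cite{BH2,BGGH}.

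The first difference is the derivation of these equations. In \cite{BGGH} it rests on the transformations and remainder estimates of \cite{BH1,BH2,BH3}. Here it follows from Lemma \ref{lemma:F}, and there is no normal form transformation to construct or to undo. The corrected energies of that lemma are adapted from the first integrals of Pohozaev's variant of \eqref{K} \cite{Poh,BM,CKV,BHMP}. The mode-by-mode form of those integrals is in \cite{BHMP}, and it resembles Uhlenbeck's integrals for the Neumann problem. Modified energies were also used for Kirchhoff equations by Martinez \cite{Martinez}, to bound the lifespan from below.

The second difference is the construction of chaotic orbits. In \cite{BGGH} the small parameter is a ratio of frequencies. A periodic orbit is continued in action-angle variables, its invariant manifolds are shown to cross transversally, and Moser's construction of symbolic dynamics is invoked. Here the small parameter is a ratio of energies, and the orbits come from the intermediate value theorem. We do not obtain a conjugacy with a shift, which the theorem does not require. Shooting proofs of chaos for a pendulum with a given periodic forcing are due to Hastings and McLeod \cite{HM}, and the energy increment in Lemma \ref{lemma:kick} is a crude form of Melnikov's integral \cite{Melnikov}. Since our rotor is affected by the pendulum, we must also compare its phase with time. We do so in Lemma \ref{lemma:clock}, by a standard cone estimate.

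The proof uses no result from the papers just cited.

\section{Effective dynamics for four standing waves}\label{sec:eff}

\subsection{The four-mode system}

Let $\Gamma:=\{1,3,4,7\}$. The only ways of writing an element of $\Gamma$ as a sum of two elements of $\Gamma$, possibly equal, are $4=1+3$ and $7=3+4$. We index vectors of $\R^4$ by $n\in\Gamma$, and record these two relations in the vectors
\[
k:=(0,-1,-1,1),\qquad \ell:=(-1,-1,1,0).
\]
They satisfy
\begin{equation}\label{sums}
\begin{gathered}
\sum nk_n=\sum n\ell_n=0,\qquad \sum n^2k_n=24,\\
\sum n^2k_n^2=74,\qquad \sum n^2k_n\ell_n=-7,\qquad \sum n^2\ell_n^2=26.
\end{gathered}
\end{equation}
Let $e_n$ be the function $\sin(nx_1)$, normalized in $L^2(\T^d)$. Then
\begin{equation}\label{ansatz}
u(t,x)=\sum_{n\in\Gamma}\frac{q_n(t)}{n}\,e_n(x)
\end{equation}
solves \eqref{K} if and only if
\begin{equation}\label{ode}
\ddot q_n+n^2(1+Q)q_n=0,\qquad Q:=\sum_{n\in\Gamma}q_n^2.
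\end{equation}
In terms of the mode energies $S_n:=q_n^2+n^{-2}\dot q_n^2$ one has
\begin{equation}\label{norm}
\mN^2=\sum nS_n.
\end{equation}
Since $\dot S_n=-2Qq_n\dot q_n$, the quantity $\sum S_n+\frac12Q^2$ is conserved. So all solutions of \eqref{ode} are global. If $\mN(0)\leq2\e\leq1$, that quantity is at most $6\e^2$, and therefore
\begin{equation}\label{global}
\mN(t)\leq7\e\qquad\forall t\in\R.
\end{equation}

Each $q_n$ solves a linear homogeneous equation, so $S_n$ never vanishes if $S_n(0)>0$. We only consider solutions with all $S_n>0$, and define continuous real angles $\ph_n$ by
\[
q_n=\sqrt{S_n}\cos(\ph_n/2),\qquad \dot q_n=-n\sqrt{S_n}\sin(\ph_n/2).
\]
Then $q_n^2=\frac12S_n(1+\cos\ph_n)$, and \eqref{ode} reads
\begin{equation}\label{polar}
\dot S_n=nQS_n\sin\ph_n,\qquad \dot\ph_n=2n+nQ(1+\cos\ph_n).
\end{equation}
The two resonant angles of $u$ are
\[
\xi^u:=k\cdot\ph+\pi,\qquad \psi^u:=\ell\cdot\ph.
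\]

\subsection{Corrected energies}

\begin{lemma}\label{lemma:F}
Let $W_{nm}:=q_n\dot q_m-\dot q_nq_m$ and
\[
F_n:=\frac{\dot q_n^2}{n^2}+(1+Q)\Big(1-\frac Q2\Big)q_n^2
-\frac12\sum_{m\in\Gamma\setminus\{n\}}\frac{W_{nm}^2}{n^2-m^2}.
\]
Along every solution of \eqref{ode},
\begin{equation}\label{Fdot}
\dot F_n=-\tfrac32\,Q\dot Q\,q_n^2.
\end{equation}
\end{lemma}

\begin{proof}
One has $\dot W_{nm}=(n^2-m^2)(1+Q)q_nq_m$ and $\sum_{m\neq n}q_mW_{nm}=\frac12q_n\dot Q-\dot q_nQ$. Hence the three terms of $F_n$ have derivatives
\begin{gather*}
-2(1+Q)q_n\dot q_n,\qquad
(1+Q)(2-Q)q_n\dot q_n+\big(\tfrac12-Q\big)\dot Qq_n^2,\\
(1+Q)Qq_n\dot q_n-\tfrac12(1+Q)\dot Qq_n^2 .
\end{gather*}
Their sum is $-\frac32Q\dot Qq_n^2$.
\end{proof}

\begin{remark}
Replacing $1+Q$ by $(1-Q/2)^{-2}$ turns \eqref{ode} into Pohozaev's equation and $F_n$ into one of its first integrals. The two coefficients differ by $O(Q^2)$, which explains why no term of degree four appears in \eqref{Fdot}.
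\end{remark}

\subsection{Increments over one period}

\begin{lemma}\label{lemma:period}
Let $\mN(0)\leq2\e\leq1$. Then, at all times,
\begin{equation}\label{FS}
F_n=S_n+O(\e^4),\qquad \dot F_n=O(\e^6),
\end{equation}
and
\begin{align*}
\xi^u(t+\pi)-\xi^u(t)&=\frac\pi4\sum k_n\,nF_n+O(\e^4),\\
\psi^u(t+\pi)-\psi^u(t)&=\frac\pi4\sum \ell_n\,nF_n+O(\e^4),\\
F_n(t+\pi)-F_n(t)&=\frac{3\pi n}{32}\,S_3S_4\big(k_nS_7\sin\xi^u-\ell_nS_1\sin\psi^u\big)+O(\e^8).
\end{align*}
The right-hand sides are evaluated at time $t$, and the implied constants are universal.
\end{lemma}

\begin{proof}
By \eqref{global}, $q_n$ and $\dot q_n$ are $O(\e)$, and \eqref{FS} follows from Lemma \ref{lemma:F}. By \eqref{polar}, for $0\leq r\leq\pi$,
\[
S_n(t+r)=S_n(t)+O(\e^4),\qquad \ph_n(t+r)=\ph_n(t)+2nr+O(\e^2).
\]
Let $\langle\cdot\rangle$ denote the mean over $r\in[0,\pi]$ along the linear motion, which is obtained by dropping these two errors. Since $\langle Q\cos\ph_n\rangle=\frac14S_n$, we get
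\[
\ph_n(t+\pi)-\ph_n(t)=\pi n\big(2+\langle Q\rangle+\tfrac14S_n\big)+O(\e^4).
\]
Together with $\sum nk_n=\sum n\ell_n=0$ and \eqref{FS}, this gives the increments of $\xi^u$ and $\psi^u$.

The formula $\dot Q=-\sum mS_m\sin\ph_m$ holds for both the true and the linear motion. So, by \eqref{Fdot}, the increment of $F_n$ is $-\frac32\pi\langle Q\dot Qq_n^2\rangle+O(\e^8)$. Along the linear motion $Q$ and $q_n^2$ are $\pi$-periodic, and the time derivative of $q_n^2$ is $2n\,\pa_{\ph_n}Q$. Integrating by parts,
\[
-\tfrac32\langle Q\dot Qq_n^2\rangle
=\tfrac{3n}2\langle Q^2\pa_{\ph_n}Q\rangle
=\tfrac n2\,\pa_{\ph_n}\langle Q^3\rangle .
\]
Now expand the cube of $Q=\frac12\sum S_m(1+\cos\ph_m)$. A term has a mean depending on the angles only if it contains three cosines, with one frequency equal to the sum of the other two. Each of the two triplets occurs in $6$ orders, with coefficient $\frac18\cdot\frac14$. Thus, up to a function of the $S_m$ alone,
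\[
\langle Q^3\rangle=\tfrac3{16}\,S_3S_4\big(S_7\cos(k\cdot\ph)+S_1\cos(\ell\cdot\ph)\big).
\]
Differentiating in $\ph_n$ and using $\sin(k\cdot\ph)=-\sin\xi^u$ gives the last formula.
\end{proof}

\section{The truncated effective system}\label{sec:trunc}

\subsection{The energy of the lowest mode as a small parameter}

Given $\mu\in(0,\frac12)$, let $\rho:=\frac{74}{49}\mu<1$ and define positive numbers $c_n$, $b$ by
\[
(c_1,3c_3,4c_4,7c_7):=\frac{(2\rho,\,1-\rho,\,1+\rho,\,2)}{4+2\rho},\qquad
b^2:=\frac{111}{64}\,c_3c_4c_7 .
\]
They are chosen so that
\begin{equation}\label{c}
\begin{gathered}
\sum nc_n=1,\qquad \sum k_n\,nc_n=\sum\ell_n\,nc_n=0,\\
\frac{3c_3c_4c_7}{128\,b^2}=\frac1{74},\qquad \frac{3c_1c_3c_4}{128\,b^2}=\frac\mu7 .
\end{gathered}
\end{equation}
We introduce the slow time $s$ and the variables $y_n^u$ by
\begin{equation}\label{scaling}
s=b\e^3t,\qquad nF_n=\e^2nc_n+4b\e^3y^u_n.
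\end{equation}
In Lemma \ref{lemma:period}, replace $S_n$ by $\e^2c_n$, drop the errors, and read the difference quotients as derivatives. By \eqref{c}, this leads to the system
\begin{equation}\label{trunc}
\xi'=k\cdot y,\qquad \psi'=\ell\cdot y,\qquad
y_n'=n^2\Big(\frac{k_n}{74}\sin\xi-\frac{\mu\ell_n}{7}\sin\psi\Big),
\end{equation}
where the prime is $d/ds$. The approximation is justified in Section \ref{sec:approx}. We write \eqref{trunc} as $X'=V(X)$, with $X=(\xi,\psi,y)\in\R^6$. The field $V$ is globally Lipschitz.

\subsection{Reduction to a pendulum and a rotor}

Let $\kappa:=\frac7{74}$ and $\beta:=\frac{26}7-\kappa$. By \eqref{sums}, the variables $\eta=k\cdot y$ and $\om=\ell\cdot y+\kappa\eta$ satisfy
\begin{equation}\label{pend}
\begin{cases}\xi'=\eta,\\ \eta'=\sin\xi+\mu\sin\psi,\end{cases}
\qquad
\begin{cases}\psi'=\om-\kappa\eta,\\ \om'=-\beta\mu\sin\psi.\end{cases}
\end{equation}
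This is a pendulum, upright at $\xi\in2\pi\Z$, coupled to a rotor with phase $\psi$.

To go back, let $w_n:=n^2(\ell_n+\kappa k_n)/(7\beta)$ and $\bar w:=\sum w_n$. By \eqref{sums}, $k\cdot w=0$ and $\ell\cdot w=1$. Given a solution of \eqref{pend}, set
\begin{equation}\label{lift}
y_n:=\frac{n^2k_n}{74}\,\eta+w_n\om-\frac{\bar w}{60}\,n .
\end{equation}
Then $k\cdot y=\eta$ and $\ell\cdot y=\om-\kappa\eta$, and differentiating \eqref{lift} shows that $(\xi,\psi,y)$ solves \eqref{trunc}. Moreover, since $\sum_{n \in \Gamma} n=15$,
\begin{equation}\label{sum.y}
\sum y_n=\tfrac{12}{37}\,\eta+\bar w\big(\om-\tfrac14\big).
\end{equation}

\section{Chaos for a pendulum coupled to a rotor}\label{sec:chaos}

Throughout this section $\mu$ is smaller than a suitable universal constant, and the constants in $O(\cdot)$ are universal. Angles are real numbers, not reduced modulo $2\pi$.

\begin{proposition}\label{prop:chaos}
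There are universal constants $\mu_0,C_0>0$ such that, for each $\mu\in(0,\mu_0]$, there is $\tau>0$ with the following property. For any sequence of integers $m_j\geq1$ there are times $s_j,\bar s_j$ as in \eqref{times} and a solution of \eqref{pend} such that $|\om-\frac14|\leq C_0\mu$ on $[0,\infty)$ and, for all $j\geq0$,
\begin{alignat*}{2}
1-C_0\mu\leq\eta&\leq2+C_0\mu\ \text{ on }[s_j,\bar s_j],\qquad
&\max_{[s_j,\bar s_j]}\eta&\geq2-C_0\mu,\\
-C_0\mu\leq\eta&\leq1+C_0\mu\ \text{ on }[\bar s_j,s_{j+1}],\qquad
&\min_{[\bar s_j,s_{j+1}]}\eta&\leq C_0\mu.
\end{alignat*}
\end{proposition}

\subsection{One passage near the upright position}

The pendulum energy $h:=\frac12\eta^2+\cos\xi-1$ satisfies
\begin{equation}\label{h}
\eta^2=4\sin^2(\xi/2)+2h,\qquad h'=\mu\,\xi'\sin\psi .
\end{equation}
In particular, while $\xi$ is monotone, $h$ changes by at most $\mu$ times the distance covered by $\xi$. By \eqref{pend} and \eqref{h}, the function $\om^2+2\beta(\kappa h-\mu\cos\psi)$ is a first integral. We work on its level $\frac1{16}$, on the branch
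\begin{equation}\label{level}
\om=\Big(\tfrac1{16}-2\beta(\kappa h-\mu\cos\psi)\Big)^{\frac12}.
\end{equation}
Call a solution of \eqref{pend} \emph{admissible} if \eqref{level} holds at $s=0$ and
\[
\xi(0)=-\pi,\qquad \eta(0)>0,\qquad |h(0)|\leq4\mu .
\]
We attach to it three times, each equal to $\infty$ if the event does not occur:
\begin{itemize}
\item $\Tin$ is the first $s>0$ at which $\eta=0$ or $\xi=-2\mu$;
\item $\Tout$ is the first $s\geq\Tin$ at which $|\xi|\geq2\mu$ and $\xi\eta\geq0$;
\item $T$ is the first $s>0$ at which $|\xi|=\pi$.
\end{itemize}
We call $[\Tin,\Tout]$ the \emph{waiting interval}, and we set $L:=3/\mu$.

\begin{lemma}\label{lemma:passage}
Every admissible solution has the following properties.
\begin{itemize}
\item[$(i)$] $\Tin\leq L$ and $-1<\xi(\Tin)\leq-2\mu$.
\item[$(ii)$] If $\eta(\Tin)=0$, then $\Tout=\Tin$. Otherwise $|\xi|\leq2\mu$ and $|\eta'|\leq3\mu$ on the waiting interval. If this interval has length at least $1$, then on it $|\eta|\leq7\mu$ and $h=O(\mu^2)$.
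\item[$(iii)$] $\Tout\leq T\leq\Tout+L$. If $\Tout<\infty$, then $\xi\eta>0$ on $(\Tout,T]$.
\item[$(iv)$] From time $0$ to time $T$, \eqref{level} holds, $h=O(\mu)$, $\om=\frac14+O(\mu)$, $|\psi'|\leq1$, and $|\eta|\geq0.9$ whenever $|\xi|\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two facts, which follow from \eqref{pend}, \eqref{h} and $2\sin\frac12=0.95\ldots$
\begin{itemize}
\item[(a)] If $2\mu\leq|\xi|\leq1$, then $\eta'$ has the sign of $\xi$ and $|\eta'|\geq\mu/2$.
\item[(b)] If $|h|\leq14\mu$, then $|\eta|\leq1$ for $|\xi|\leq1$, and $|\eta|\geq0.9$ for $1\leq|\xi|\leq\pi$.
\end{itemize}
Up to $\Tin$ the angle $\xi$ increases, so $|h|\leq8\mu$. By (b), $\xi$ reaches $-1$ within time $3$, with $0.9\leq\eta\leq1$. By (a), $\Tin$ occurs within a further time $2/\mu$. This proves $(i)$.

If $\eta(\Tin)=0$, then $\Tout=\Tin$ by definition. Otherwise $\xi$ enters $(-2\mu,2\mu)$ at time $\Tin$, and $\Tout$ is its first return to the boundary. Meanwhile $|\eta'|\leq|\xi|+\mu\leq3\mu$. Any subinterval of length $1$ of the waiting interval contains, by the mean value theorem, a point where $|\eta|\leq4\mu$. So $|\eta|\leq7\mu$ on that subinterval, and $(ii)$ follows. If the waiting interval is shorter than $1$, then on it $|\eta|\leq1+3\mu$, and $h$ changes by at most $2\mu$. In all cases $|h|\leq10\mu$ up to $\Tout$.

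If $\Tout=\infty$, then $T=\infty$. Otherwise, by (a), $|\xi|$ starts to increase at $\Tout$. While it increases and is at most $\pi$, we have $|h|\leq14\mu$. By (a) and (b), $\eta$ does not vanish again before $|\xi|=\pi$; moreover $|\xi|$ reaches $1$ within time $2/\mu$, and $\pi$ within a further time $3$. This proves $(iii)$, and $|h|\leq14\mu$ up to $T$. The first integral then gives $\om^2=\frac1{16}+O(\mu)$, so $\om$ stays positive, and $(iv)$ follows.
\end{proof}

Call an admissible solution \emph{slow} if $2L+1\leq T<\infty$ and $\xi(T)=\pi$. Its waiting interval has length at least $1$, so $h(\Tout)=O(\mu^2)$ and $|h(T)|\leq\pi\mu+O(\mu^2)\leq4\mu$. Therefore its \emph{successor}
\[
s\mapsto(\xi-2\pi,\eta,\psi,\om)(T+s)
\]
is again admissible. For any admissible solution, let $H:=h(\Tin)$ be its energy on arrival near the top.

\begin{lemma}\label{lemma:kick}
$(i)$ If $H\geq\mu/2$, then $T<2L+1$ and $\xi(T)=\pi$. If $H\leq-\mu/2$, then $T<\infty$ and $\xi(T)=-\pi$.

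$(ii)$ If a slow solution has $\sin\psi(T)=\pm1$, then its successor has $\pm H\geq\mu/2$.
\end{lemma}

\begin{proof}
$(i)$ If $H\geq\mu/2$, then $\eta(\Tin)\geq\sqrt\mu>7\mu$ by \eqref{h}. By Lemma \ref{lemma:passage}, the waiting interval is shorter than $1$, and $\eta\geq\sqrt\mu-3\mu>0$ on it. So $\xi(\Tout)=2\mu$, $\xi(T)=\pi$ and $T<2L+1$. If $H\leq-\mu/2$, then $|\xi(\Tin)|\geq\sqrt\mu>2\mu$ by \eqref{h}. So $\eta(\Tin)=0$, and $\xi$ goes back to $-\pi$.

$(ii)$ Between the time $\Tout$ of the solution and the time $\Tin$ of its successor, $\xi$ increases from $2\mu$ to some $\xi_*\in(2\pi-1,2\pi)$. By \eqref{h}, the successor has
\[
H=\mu\int_{2\mu}^{\xi_*}\sin\psi\,d\xi+O(\mu^2).
\]
For $1\leq\xi\leq2\pi-1$, Lemma \ref{lemma:passage}$(iv)$, applied to both solutions, gives $|d\psi/d\xi|=|\om/\eta-\kappa|\leq0.3$. In this range, therefore, $|\psi-\psi(T)|\leq0.3(\pi-1)<\pi/4$ and $\pm\sin\psi\geq0.7$. The rest of the domain of integration has length less than $2$. Hence
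\[
\pm H\geq\big(0.7(2\pi-2)-2\big)\mu+O(\mu^2)\geq\mu/2.\qedhere
\]
\end{proof}

\subsection{The rotor as a clock}

The initial and final phases of the rotor determine the duration of a passage up to a bounded error, however long the passage is.

\begin{lemma}\label{lemma:clock}
There is $\tau\geq2L+1$, depending only on $\mu$, such that any two slow solutions with
\[
|\psi_1(0)-\psi_2(0)|\leq2\pi,\qquad |\psi_1(T_1)-\psi_2(T_2)|\leq2\pi
\]
satisfy $|T_1-T_2|<\tau/2$.
\end{lemma}

\begin{proof}
On the waiting interval, $(\xi_i,\eta_i)$ lies in the square $[-7\mu,7\mu]^2$. For $(\xi,\eta)$ in this square let $g(\psi,\xi,\eta):=1/(\om-\kappa\eta)$, with $\om$ given by \eqref{level}. Then $g=4+O(\mu)$ and $\nabla_{\xi,\eta}\,g=O(1)$. So on the waiting interval we can take $\psi$ as the independent variable:
\begin{equation}\label{psi.time}
\frac{ds}{d\psi}=g,\qquad
\frac{d}{d\psi}(\xi,\eta)=g\cdot(\eta,\ \sin\xi+\mu\sin\psi).
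\end{equation}
Let $\Psi_i$ be the interval covered by $\psi_i$ during the waiting interval, and let $\Psi:=\Psi_1\cap\Psi_2$. By Lemma \ref{lemma:passage}, the rest of each passage takes time at most $2L$, and $|\psi_i'|\leq1$. So corresponding endpoints of $\Psi_1$ and $\Psi_2$ differ by at most $2\pi+2L$. Writing $g_i$ for $g$ along the $i$-th solution, we get
\begin{equation}\label{T12}
|T_1-T_2|\leq O(L)+\int_\Psi|g_1-g_2|\,d\psi .
\end{equation}
On $\Psi$ define the functions of $\psi$
\[
U_\pm:=(\xi_1-\xi_2)\pm(\eta_1-\eta_2),\qquad D:=|U_+|+|U_-|.
\]
On the square, the Jacobian matrix in $(\xi,\eta)$ of the last vector field in \eqref{psi.time} is $\left(\begin{smallmatrix}0&4\\4&0\end{smallmatrix}\right)+O(\mu)$. Hence $dU_\pm/d\psi=\pm4U_\pm+O(\mu)D$, and almost everywhere
\[
\frac{d}{d\psi}\big(|U_+|-|U_-|\big)=\big(4+O(\mu)\big)D\geq D .
\]
Since $U_\pm=O(\mu)$, integration gives $\int_\Psi D\,d\psi=O(\mu)$. As $|g_1-g_2|=O(D)$, the right-hand side of \eqref{T12} is $O(L)$. We take for $\tau$ a large universal multiple of $L$.
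\end{proof}

\subsection{Shooting}

Consider a family of admissible solutions whose initial data depend continuously on a parameter $\lm$ in a compact interval $J$. Call it \emph{good} if the initial phases $\psi(0)$ all lie in an interval of length $\pi$, and there are $\lm_+,\lm_-\in J$ such that $\pm H\geq\mu/2$ at $\lm_\pm$.

\begin{lemma}\label{lemma:shoot}
Given a good family and an integer $m\geq1$, there is a compact subinterval of $J$ on which all solutions are slow, $\tau m\leq T\leq\tau(m+\frac12)$, and the successors form a good family.
\end{lemma}

\begin{proof}
We use twice the following fact. If a continuous real function on an interval takes the values $\alpha<\alpha'$, then it maps some compact subinterval onto $[\alpha,\alpha']$.

By Lemma \ref{lemma:passage}$(iv)$, the levels $\xi=\pm\pi$ are crossed with nonzero speed at times $0$ and $T$. By continuous dependence on the data, $T:J\to(0,\infty]$ is continuous, and $\xi(T)$ is locally constant where $T$ is finite.

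By Lemma \ref{lemma:kick}$(i)$, $\xi(T)=\pm\pi$ at $\lm_\pm$. So, moving from $\lm_+$ to $\lm_-$, we meet a first parameter at which $T=\infty$. Before that parameter $\xi(T)=\pi$, and $T$ takes every value in $[2L+1,\infty)$, because $T<2L+1$ at $\lm_+$. Thus there is a compact interval $J'\subset J$ of slow solutions which $T$ maps onto $[\tau m,\tau(m+\frac12)]$.

Two solutions in $J'$ have values of $T$ differing by $\tau/2$. By Lemma \ref{lemma:clock}, their final phases $\psi(T)$ differ by more than $2\pi$. So, for some $p\in\Z$, the continuous function $\lm\mapsto\psi(T)$ maps a compact interval $J''\subset J'$ onto $[p\pi-\frac\pi2,p\pi+\frac\pi2]$. On $J''$ the function $\sin\psi(T)$ takes both values $\pm1$. By Lemma \ref{lemma:kick}$(ii)$, the successors form a good family on $J''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chaos}]
Start from the admissible solutions with $\psi(0)=0$ and $h(0)=\lm\in[-4\mu,4\mu]$. They form a good family, because $|H-\lm|\leq\pi\mu$. Applying Lemma \ref{lemma:shoot} successively with $m=m_0,m_1,\ldots$ gives nested compact intervals of parameters. A point of their intersection gives a slow solution all of whose iterated successors are slow. Let $0=\sigma_0<\sigma_1<\ldots$ be their starting times. Then
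\[
\xi(\sigma_j)=(2j-1)\pi,\qquad \eta(\sigma_j)=2+O(\mu),\qquad
\tau m_j\leq\sigma_{j+1}-\sigma_j\leq\tau(m_j+\tfrac12),
\]
and $h=O(\mu)$, $\om=\frac14+O(\mu)$ on $[0,\infty)$.

Define $s_*>0$ by $\cosh s_*=2$; note that $2s_*<\tau$. We compare $(\xi,\eta)$ with the separatrix of $\xi''=\sin\xi$. Since the forcing is at most $\mu$, Gronwall's inequality gives, for $|r|\leq s_*$,
\[
\xi(\sigma_j+r)=(2j-1)\pi+2\arcsin(\tanh r)+O(\mu),\qquad
\eta(\sigma_j+r)=\frac2{\cosh r}+O(\mu).
\]
So, up to $O(\mu)$, on $[\sigma_j-s_*,\sigma_j+s_*]$ the function $\eta$ stays in $[1,2]$ and reaches $2$.

The same formulas show that on $[\sigma_j+s_*,\sigma_{j+1}-s_*]$ the angle $\xi-2\pi j$ goes from $-\frac\pi3+O(\mu)$ to $\frac\pi3+O(\mu)$, and that this time interval contains the waiting interval of the passage. On the waiting interval $|\xi-2\pi j|\leq2\mu$ and $|\eta|\leq7\mu$, and outside it $\eta>0$. Hence $|\xi-2\pi j|\leq\frac\pi3+O(\mu)$ on $[\sigma_j+s_*,\sigma_{j+1}-s_*]$. By \eqref{h}, on this interval $-7\mu\leq\eta\leq1+O(\mu)$, and $\min\eta\leq7\mu$.

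Finally, $\om=\frac14+O(\mu)$ also on $[-s_*,0]$, because $\om'=O(\mu)$. The translated solution $s\mapsto(\xi,\eta,\psi,\om)(s-s_*)$ has all the required properties, with $s_j:=\sigma_j$ and $\bar s_j:=\sigma_j+2s_*$.
\end{proof}

\section{Approximation argument}\label{sec:approx}

\subsection{The sampled solution as an Euler scheme}

\begin{lemma}\label{lemma:approx}
For each $\mu\in(0,\frac12)$ there are $\e_0\in(0,\frac12)$ and $K,C_1>0$ with the following property. Take a solution of \eqref{pend} with $|\eta|,|\om|\leq3$ on $[0,\infty)$, and define $y$ by \eqref{lift}. For every $\e\in(0,\e_0]$, equation \eqref{K} has a global solution of the form \eqref{ansatz} that satisfies \eqref{global} and
\begin{equation}\label{approx}
\Big|\mN(t)-\e-2b\e^2\sum y_n(b\e^3t)\Big|\leq C_1\e^{\frac94}
\qquad\text{for }0\leq t\leq T_\e:=K\e^{-3}\log(\e^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
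In this proof, the implied constants and the required smallness of $\e$ depend only on $\mu$. The function $X=(\xi,\psi,y)$ solves \eqref{trunc}, and $y=O(1)$ on $[0,\infty)$. Choose the initial data
\[
nS_n(0)=\e^2nc_n+4b\e^3y_n(0),\qquad
(\ph_1,\ph_3,\ph_4,\ph_7)(0)=(-\psi(0),\,0,\,0,\,\xi(0)-\pi).
\]
For small $\e$ one has $S_n(0)>0$ and $\mN(0)\leq2\e$, so \eqref{global} and Lemma \ref{lemma:period} apply. Let $X^u(t):=(\xi^u,\psi^u,y^u)(t)$, with $y^u$ defined in \eqref{scaling}. By \eqref{FS}, $X^u(0)=X(0)+O(\e)$, and
\[
S_n(t)=\e^2\big(c_n+O(\e^{\frac12})\big)\qquad\text{for }0\leq t\leq\e^{-\frac72}.
\]
Let $\nu:=\pi b\e^3$. For these times, Lemma \ref{lemma:period} and \eqref{c} give
\[
X^u(t+\pi)=X^u(t)+\nu V(X^u(t))+O(\nu\e^{\frac12}).
\]
On the other hand, $X''=O(1)$ on $[0,\infty)$, so
\[
X(s+\nu)=X(s)+\nu V(X(s))+O(\nu^2).
\]
Let $\Lambda\geq1$ be a Lipschitz constant of $V$, and set $K:=1/(4\Lambda b)$. For small $\e$ we have $T_\e\leq\e^{-\frac72}$. For integers $i\geq0$ with $i\pi\leq T_\e$, the errors $D_i:=|X^u(i\pi)-X(i\nu)|$ satisfy
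\[
D_0=O(\e),\qquad D_{i+1}\leq(1+\Lambda\nu)D_i+O(\nu\e^{\frac12}).
\]
Since $\Lambda\nu i\leq\frac14\log(\e^{-1})$, it follows that $D_i=O(\e^{\frac12}e^{\Lambda\nu i})=O(\e^{\frac14})$.

Between consecutive multiples of $\pi$, both $y^u(t)$ and $y(b\e^3t)$ change by $O(\e^3)$. Hence $y^u(t)=y(b\e^3t)+O(\e^{\frac14})$ on $[0,T_\e]$. By \eqref{norm}, \eqref{FS}, \eqref{c} and \eqref{scaling},
\[
\mN(t)^2=\e^2+4b\e^3\Big(\sum y_n(b\e^3t)+O(\e^{\frac14})\Big).
\]
Taking the square root gives \eqref{approx}.
\end{proof}

\subsection{Oscillations of the Sobolev norm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a universal $\mu\leq\min\{\mu_0,\frac14\}$ so small that
\begin{equation}\label{mu}
\big(1+\tfrac{37}{12}|\bar w|\big)C_0\mu\leq\tfrac1{20}.
\end{equation}
This fixes $b$, $\tau$, $\e_0$, $K$ and $C_1$, none of which depends on $d$. Set
\[
M:=1,\qquad C:=7,\qquad r_0:=\frac{24}{37}\,b,\qquad K_0:=\frac{bK}{2\tau},
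\]
and choose $\e_*\in(0,\e_0]$ with $C_1\e_*^{1/4}\leq r_0/20$.

Given $(m_j)$, Proposition \ref{prop:chaos} provides the times \eqref{times} and a solution of \eqref{pend}, both independent of $\e$. This solution has $|\eta|,|\om|\leq3$ on $[0,\infty)$. For $\e\in(0,\e_*]$, let $u$ be given by Lemma \ref{lemma:approx}. It is global, has finite Fourier support, and satisfies $(i)$. Dividing \eqref{approx} by $B_\e=\e^2r_0$ and using \eqref{sum.y}, we get
\[
\Big|\frac{\mN(t)-A_\e}{B_\e}-\big(\eta(b\e^3t)-1\big)\Big|
\leq\tfrac{37}{12}|\bar w|\,C_0\mu+\tfrac1{20}
\leq\tfrac1{10}-C_0\mu\qquad\forall t\in[0,T_\e],
\]
where the last step is \eqref{mu}. The bounds on $\eta$ in Proposition \ref{prop:chaos} now give $(ii)$ and $(iii)$. Finally, if $\sum_{j=0}^Nm_j\leq K_0\log(\e^{-1})$, then
\[
t_{N+1}=\frac{\tau}{b\e^3}\sum_{j=0}^N(m_j+\theta_j)
\leq\frac{2\tau K_0}{b\e^3}\log(\e^{-1})=T_\e,
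\]
which proves $(iv)$.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AP}
A. Arosio, S. Panizzi,
\emph{On the well-posedness of the Kirchhoff string},
Trans. Amer. Math. Soc. 348 (1996), 305--330.

\bibitem{BGGH}
P. Baldi, F. Giuliani, M. Guardia, E. Haus,
\emph{Effective chaos for the Kirchhoff equation on tori},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 42 (2025), 281--330; arXiv:2303.00688.

\bibitem{BH1}
P. Baldi, E. Haus,
\emph{On the existence time for the Kirchhoff equation with periodic boundary conditions},
Nonlinearity 33 (2020); arXiv:1805.01189.

\bibitem{BH2}
P. Baldi, E. Haus,
\emph{On the normal form of the Kirchhoff equation},
J. Dynam. Differential Equations 33 (2021); arXiv:2006.01136.

\bibitem{BH3}
P. Baldi, E. Haus,
\emph{Longer lifespan for many solutions of the Kirchhoff equation},
SIAM J. Math. Anal. 54 (2022); arXiv:2007.03543.

\bibitem{BHMP}
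D. Bambusi, E. Haus, S. Marrocco, M. Procesi,
\emph{On the integrability of the Kirchhoff-Pohozaev equation on tori and the classification of its solutions},
preprint (2026), arXiv:2609.01891.

\bibitem{Bernstein}
S. N. Bernstein,
\emph{Sur une classe d'\'equations fonctionnelles aux d\'eriv\'ees partielles},
Izv. Akad. Nauk SSSR Ser. Mat. 4 (1940), 17--26.

\bibitem{BM}
C. Boiti, R. Manfrin,
\emph{A Kirchhoff equation with infinite conservation laws},
preprint (2026), arXiv:2601.03095.

\bibitem{CKV}
L. Campos, R. Killip, M. Vi\c{s}an,
\emph{Existence and equicontinuity of solutions to the Kirchhoff--Pohozaev wave equation},
preprint (2026), arXiv:2608.25047.

\bibitem{GGMP}
F. Giuliani, M. Guardia, P. Martin, S. Pasquali,
\emph{Chaotic-like transfers of energy in Hamiltonian PDEs},
Comm. Math. Phys. 384 (2021); arXiv:2006.09309.

\bibitem{HM}
S. P. Hastings, J. B. McLeod,
\emph{Chaotic motion of a pendulum with oscillatory forcing},
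Amer. Math. Monthly 100 (1993), 563--572.

\bibitem{Kirchhoff}
G. Kirchhoff,
\emph{Vorlesungen \"uber mathematische Physik: Mechanik},
Teubner, Leipzig, 1876.

\bibitem{Martinez}
R. Martinez,
\emph{The modified energy method for quasilinear wave equations of Kirchhoff type},
preprint (2025), arXiv:2501.06384.

\bibitem{Melnikov}
V. K. Melnikov,
\emph{On the stability of the center for time-periodic perturbations},
Trans. Moscow Math. Soc. 12 (1963).

\bibitem{Poh}
S. I. Pohozaev,
\emph{The Kirchhoff quasilinear hyperbolic equation},
Differentsial'nye Uravneniya 21 (1985).

\end{thebibliography}
\end{footnotesize}

\end{document}
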